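\documentclass[smallextended,envcountsect,envcountsame]{svjour3}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\smartqed
\title{The optimal bias of local digital algorithms for the intrinsic volumes of $r$-regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The optimal bias of local digital algorithms}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
A local algorithm estimates an intrinsic volume $V_k$ of a set in $\R^d$ by a weighted sum of the $n\times\dots\times n$ configuration counts seen on a randomly translated lattice. We prove that such an algorithm can be asymptotically unbiased on $r$-regular sets if and only if $k=0$ or $k=d$, answering a question of Svane. No assumption is made on $n$ or on the weights. For $0<k<d$ we also show that the smallest possible worst case relative bias on smooth, positively curved convex bodies has exact order $n^{-(d-k+1)}$. The lower bound comes from two convex bodies with identical mean configuration counts, and the upper bound from an approximation of the ball by lattice zonotopes.
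\keywords{Binary image \and Local algorithm \and Intrinsic volumes \and $r$-regular sets \and Shadow system \and Zonotope}
\subclass{94A08 \and 52A39 \and 60D05}
\end{abstract}

\section{Introduction}
Much of the geometric information that one wants to extract from a digital image is contained in the intrinsic volumes $V_0,\dots,V_d$ of the depicted set $X\subseteq\R^d$. Up to normalization, these include the Euler characteristic $V_0$, the integrated mean curvature $V_{d-2}$, the surface area $V_{d-1}$, and the volume $V_d$. A local algorithm estimates them in a single pass through the image. It counts how often each black and white pattern appears in an $n\times\dots\times n$ window and returns a weighted sum of the counts.

We take the image to be the intersection of $X$ with a uniformly translated copy of $a\Z^d$. An estimator is asymptotically unbiased if its mean tends to $V_k(X)$ as $a\to0$. The weights may depend on $a$, and they are called homogeneous if they are proportional to $a^k$.

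On polytopes, only the volume has an asymptotically unbiased local estimator. This was proved by Svane \cite{multi}, after work of Tajine and Daurat \cite{tajine}, Ziegel and Kiderlen \cite{ziegel}, and Kampf \cite{kampf}. Sets with $r$-regular boundary behave differently, since their Euler characteristic can be computed locally for $d=2$ \cite{pavlidis} and $d=3$ (see \cite{SLS} and \cite[Section 1.1]{multi}). Extending a formula of Kiderlen and Rataj \cite{rataj} to second order, Svane \cite{source} showed that for $d\geq3$, every estimator for $V_{d-2}$ with $n=2$ and homogeneous weights is asymptotically biased on $r$-regular sets. The strongest result that we know of is \cite[Theorem 1.4]{multi}. It covers $V_{d-1}$, and $V_{d-2}$ when $d\geq 3$, for all $n$ and all lattices, again with homogeneous weights. The range $0<k<d-2$ is left open in \cite{multi}, where it is suggested that $V_0$ and $V_d$ are the only intrinsic volumes that can be estimated. Our first theorem confirms this.

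\begin{theorem}\label{main1}
Let $d\geq2$, $0\leq k\leq d$, and $r>0$. A local estimator for $V_k$, with any window size and arbitrary weights, that is asymptotically unbiased on all compact $r$-regular sets exists if and only if $k=0$ or $k=d$.
\end{theorem}

One may then ask how much is gained by enlarging the window. Let $\K$ be the class of convex bodies with $C^\infty$ boundary and positive principal curvatures, and let $\K_r$ consist of its $r$-regular members. The worst case relative bias of an estimator $\hat V_k$ is
\begin{equation*}
\Err(\hat V_k)=\sup_{K\in\K_r}\limsup_{a\to0}\frac{|E\hat V_k(K)-V_k(K)|}{V_k(K)}.
\end{equation*}

\begin{theorem}\label{main2}
There are constants $c_1,c_2>0$, depending only on $d$, such that for $1\leq k\leq d-1$, $n\geq1$, and $r>0$,
\begin{equation*}
c_1n^{-(d-k+1)}\leq\inf\Err(\hat V_k)\leq c_2n^{-(d-k+1)}.
\end{equation*}
The infimum is over all local estimators with window size $n$ and arbitrary weights. The upper bound is achieved with explicit homogeneous weights.
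\end{theorem}

Unlike the arguments in \cite{source,multi}, our proof of the lower bound uses no asymptotic expansion. We slide the horizontal slices of a flat ellipsoid sideways. For small $a$ this leaves every mean configuration count exactly unchanged, while each of $V_1,\dots,V_{d-1}$ increases. Thus one pair of bodies serves for all weights and all $k$. For the upper bound we discretize the Crofton formula, as is customary in image analysis \cite{OM}. The main work is to obtain the sharp error estimate uniformly in the body.

When $k\leq d-3$, the upper bound has no analogue for homogeneous weights on general $r$-regular sets. The following is a counterpart of the $100\%$ worst case bias found for polytopes and their unions in \cite{kampf} and \cite[Theorem 1.3]{multi}.

\begin{theorem}\label{main3}
Let $1\leq k\leq d-3$, $r>0$, and let $\hat V_k$ be a local estimator with homogeneous weights. Then either $E\hat V_k(X)\to0$ for every ball $X$, or there is a compact $r$-regular set $X$ with $\limsup_{a\to0}|E\hat V_k(X)|=\infty$.
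\end{theorem}

Sections \ref{local} and \ref{known} contain the definitions and the known results that we use. The two geometric ingredients, concerning sheared ellipsoids and lattice zonotopes, are proved in Sections \ref{shear} and \ref{zono}. Section \ref{euler} treats the Euler characteristic, and Section \ref{upper} builds on it to construct the estimators of Theorem \ref{main2}. The negative results are deduced in Section \ref{non}.

\section{Local estimators and their means}\label{local}
Let $C_n=\{0,\dots,n-1\}^d$, and let $\La_c=\Z^d+c$ with $c$ uniform on $[0,1)^d$. A configuration is a subset $\xi\subseteq C_n$. For a compact set $X\subseteq\R^d$ observed on $a\La_c$, put
\begin{equation*}
N_\xi(X)=\#\{z\in a\La_c\mid X\cap(z+aC_n)=z+a\xi\}.
\end{equation*}
The dependence on $a$ and $c$ is suppressed in the notation.

\begin{definition}
A local estimator with window size $n$ is a sum
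\begin{equation*}
\hat V_k(X)=\sum_{\emptyset\neq\xi\subseteq C_n}w_\xi(a)N_\xi(X),
\end{equation*}
where the weights $w_\xi:(0,\infty)\to\R$ are arbitrary functions. They are homogeneous if $w_\xi(a)=a^kw_\xi(1)$.
\end{definition}

It is convenient to use counts that involve only black points. For a non-empty finite $S\subseteq\Z^d$, let
\begin{equation*}
M_S(X)=\#\{z\in a\La_c\mid z+aS\subseteq X\}.
\end{equation*}
This is unchanged when $S$ is translated by an integer vector. For non-empty $S,\xi\subseteq C_n$ we have $M_S=\sum_{\xi\supseteq S}N_\xi$ and, by inclusion-exclusion, $N_\xi=\sum_{S\supseteq\xi}(-1)^{|S\setminus\xi|}M_S$, both sums being over subsets of $C_n$. Hence the local estimators with window size $n$ are exactly the sums
\begin{equation}\label{Mform}
\hat V_k(X)=\sum_{\emptyset\neq S\subseteq C_n}\alpha_S(a)M_S(X),
\end{equation}
and the weights are homogeneous if and only if the $\alpha_S$ are. Averaging over $c$ gives
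\begin{equation}\label{mean}
EM_S(X)=a^{-d}\Ha^d(X\ominus a\check S),\qquad X\ominus a\check S=\bigcap_{s\in S}(X-as),
\end{equation}
where $\Ha^i$ is the $i$-dimensional Hausdorff measure.

We write $B(r)$ for the closed ball of radius $r$ about the origin, $B^d=B(1)$, and $\oplus$ for Minkowski addition.

\begin{definition}
A compact set $X$ is $r$-regular if every point of $\partial X$ lies in two closed balls of radius $r$, one contained in $X$ and the other with interior disjoint from $X$.
\end{definition}

Such a set has reach at least $r$. Its intrinsic volumes are defined by the Steiner formula, and $V_0(X)$ is the Euler characteristic $\chi(X)$, see \cite{federer}. A compact domain with $C^2$ boundary is $r$-regular for some $r>0$, so it has an $r$-regular dilate for every $r>0$.

\section{Some results from convex geometry}\label{known}
The facts in this section can be found in \cite{schneider}. Unless stated otherwise,
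\begin{equation*}
1\leq k\leq d-1\quad\text{and}\quad j=d-k
\end{equation*}
in the rest of the paper.

We identify a non-empty compact convex set $K$ with its support function $h_K$ on $S^{d-1}$. Thus $B^d$ is the constant function $1$. A smooth function $h$ is a support function if and only if $\nabla^2h+hI\geq0$, where $\nabla$ is the covariant derivative on the sphere. The supremum of a uniformly bounded family of support functions is a support function.

The mixed volume $V$ extends to a symmetric multilinear form on differences of support functions. It is monotone in each argument when the other arguments are convex sets. For convex $K,L$ and a $(d-2)$-tuple $\mathcal C$ of convex sets, the Alexandrov--Fenchel inequality states that
\begin{equation}\label{AF}
V(K,K,\mathcal C)V(L,L,\mathcal C)\leq V(K,L,\mathcal C)^2.
\end{equation}
If $K[k]$ stands for $k$ copies of $K$ and $\kappa_j$ is the volume of the unit ball in $\R^j$, then
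\begin{equation}\label{Vk}
V_k(K)=\binom dk\kappa_j^{-1}V(K[k],B^d[j]).
\end{equation}
Among convex bodies of given positive volume, $V_k$ is minimized by balls and only by balls.

For $v=(v_1,\dots,v_j)\in(\R^d)^j$, let
\begin{equation}\label{G}
G_K(v)=\frac{d!}{k!}V(K[k],[0,v_1],\dots,[0,v_j]).
\end{equation}
This vanishes if the $v_i$ are linearly dependent. Otherwise it is $|v_1\wedge\dots\wedge v_j|$ times the $k$-volume of the orthogonal projection of $K$ onto $\spa(v)^\perp$. For an invertible linear map $L$,
\begin{equation}\label{cov}
G_{LK}(Lv_1,\dots,Lv_j)=|\det L|\,G_K(v).
\end{equation}
By rotation invariance of the Gaussian measure, Kubota's formula can be written
\begin{equation}\label{kubota}
V_k(K)=b_{d,k}\int_{(\R^d)^j}G_K(v)\,e^{-\sum_i|v_i|^2}dv
\end{equation}
with a constant $b_{d,k}>0$.

Finally, let $K\in\K$. By Blaschke's rolling theorems there are $0<r_0\leq R_0$ such that
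\begin{equation}\label{roll}
x-r_0\nu+B(r_0)\subseteq K\subseteq x-R_0\nu+B(R_0)
\end{equation}
whenever $x\in\partial K$ has outer unit normal $\nu$. The operator $W=\nabla^2h_K+h_KI$ is positive definite, and
\begin{equation}\label{mu}
V(f,K[k],B^d[j-1])=\int_{S^{d-1}}f\,d\mu_K,
\end{equation}
where the density of $\mu_K$ is a positive constant times $s_k(W)$, the $k$th elementary symmetric function of the eigenvalues of $W$.

\section{Erosions of sheared ellipsoids}\label{shear}
Fix a smooth function $\psi\not\equiv0$ supported in $[\frac12,\frac34]$, and define
\begin{equation*}
K_t=\{x+t\psi(x_d)e_1\mid x\in B^d\},\qquad -1\leq t\leq1.
\end{equation*}
After multiplying $\psi$ by a small constant, we may assume that $|\psi'|\leq\frac18$ and that all $K_t$ belong to $\K$. In particular, $K_t\subseteq B(2)$. Write $x=(x',x_d)\in\R^{d-1}\times\R$ and let $D_\eps(x',x_d)=(x',\eps x_d)$.

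We first show that the shear cannot be seen in the mean counts once the bodies have been flattened.

\begin{proposition}\label{equal}
Let $\eps=(4n\sqrt d)^{-1}$, $0<a\leq\eps/(8n)$, and $\emptyset\neq S\subseteq C_n$. Then $\Ha^d(D_\eps K_t\ominus a\check S)$ does not depend on $t\in[-1,1]$.
\end{proposition}

\begin{proof}
Fix a height $h$ and put $\tau_s=(h+as_d)/\eps$ for $s\in S$. The slice of $D_\eps K_t\ominus a\check S$ at height $h$ is $\bigcap_{s\in S}\Delta_s$, where $\Delta_s\subseteq\R^{d-1}$ is the ball with center $t\psi(\tau_s)e_1-as'$ and radius $\sqrt{1-\tau_s^2}$, and $\Delta_s=\emptyset$ if $|\tau_s|>1$. If no $\tau_s$ lies in $[\frac12,\frac34]$, the slice does not depend on $t$.

Otherwise all $\tau_s$ lie in $[\frac38,\frac78]$, since they differ by at most $\frac18$. Let $s,p\in S$ with $s_d>p_d$. Then
\begin{equation*}
\eta:=\tau_s-\tau_p\geq a/\eps=4an\sqrt d.
\end{equation*}
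The radius of $\Delta_p$ exceeds that of $\Delta_s$ by at least $\frac38\eta$. The distance between their centers is at most $\frac18\eta+an\sqrt d\leq\frac38\eta$. Hence $\Delta_s\subseteq\Delta_p$.

It follows that the slice is the intersection of those $\Delta_s$ for which $s_d$ is maximal. These have a common value $\tau$ of $\tau_s$, so the slice is the translate by $t\psi(\tau)e_1$ of the slice for $t=0$. Now apply Fubini's theorem.\qed
\end{proof}

The intrinsic volumes do change. The family $K_t$ is a linear parameter system, or shadow system, and the convexity in $t$ used in the next proof is due to Rogers and Shephard \cite{RS}.

\begin{proposition}\label{gap}
The number $\gamma_k=V_k(K_1)-V_k(B^d)$ is positive, and for $0<\eps\leq1$,
\begin{equation*}
V_k(D_\eps K_1)-V_k(D_\eps B^d)\geq\gamma_k\eps^{j+1}.
\end{equation*}
\end{proposition}

\begin{proof}
The body $K_1$ has the volume of $B^d$. It is not a ball, as it differs from $B^d$ but has the same lower half. Thus $\gamma_k>0$.

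Let $P$ be the orthogonal projection onto a $k$-dimensional subspace, and let $w=Pe_1$. We claim that $\Ha^k(PK_t)$ is convex in $t$. If $w=0$, it is constant. Otherwise, let $\ell$ be a line in the subspace parallel to $w$. As $K_t$ is convex, $\ell\cap PK_t$ is either empty for all $t$ or a segment of length
\begin{equation*}
\max\big\{\langle x-y,w\rangle/|w|+t(\psi(x_d)-\psi(y_d))|w|\ \big|\ x,y\in B^d\cap P^{-1}\ell\big\}.
\end{equation*}
This is convex in $t$, and integration over $\ell$ proves the claim. Consequently,
\begin{equation*}
\Gamma=\tfrac12G_{K_1}+\tfrac12G_{K_{-1}}-G_{B^d}\geq0.
\end{equation*}

The bodies $D_\eps K_1$ and $D_\eps K_{-1}$ are mirror images. Substituting $D_\eps v_i$ for $v_i$ in \eqref{kubota} and using \eqref{cov}, we therefore get
\begin{align*}
V_k(D_\eps K_1)-V_k(D_\eps B^d)&=\eps^{j+1}b_{d,k}\int\Gamma(v)\,e^{-\sum_i|D_\eps v_i|^2}dv\\
&\geq\eps^{j+1}b_{d,k}\int\Gamma(v)\,e^{-\sum_i|v_i|^2}dv=\eps^{j+1}\gamma_k.
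\end{align*}\qed
\end{proof}

\section{Mixed volumes with lattice zonotopes}\label{zono}
Estimation from finitely many projections is closely related to approximation of the ball by zonotopes, see Betke and McMullen \cite{betke}. In our case the generating segments must be parallel to short lattice vectors.

Fix a smooth radial function $\rho$ on $\R^d$ that is positive on the open unit ball, vanishes elsewhere, and satisfies $\int\rho(x)|x_1|dx=1$. For an integer $N\geq2$, put
\begin{equation}\label{Zdef}
\omega_v=N^{-d-1}\rho(v/N),\qquad Z=\bigoplus_{v\in\Z^d}\omega_v[-v,v].
\end{equation}
The zonotope $Z$ has non-empty interior. Below, $f\lesssim g$ means $f\leq Cg$ with $C$ depending only on $d$. The aim of this section is the following estimate.

\begin{theorem}\label{zonothm}
For all $K\in\K$,
\begin{equation*}
|V(K[k],Z[j])-V(K[k],B^d[j])|\lesssim N^{-j-1}V(K[k],B^d[j]).
\end{equation*}
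\end{theorem}

The uniform bound $|h_Z-1|\lesssim N^{-2}$ would only suffice for $j=1$. We shall see that $h_Z-1$ is concentrated near rational directions, and that $\mu_K$ has little mass there.

For $u\in S^{d-1}$ and $m\in\Z^d\setminus\{0\}$, let $\delta_m(u)$ be the distance from $m$ to the line $\R u$, and define
\begin{equation*}
\sigma_m=(N|m|)^{-2}(1+N^2\delta_m^2)^{-d},\qquad\sigma=\sup_{m\neq0}\sigma_m.
\end{equation*}
Then $0<\sigma\leq N^{-2}$. We will twice use that if distinct points of $\Lambda\subseteq\R\times\R^{d-1}$ are at least $2^{-d/2}$ apart, then
\begin{equation}\label{sep}
\sum_{(t,y)\in\Lambda}(1+t^2)^{-1}(1+|y|^2)^{-d}\lesssim1.
\end{equation}
This follows by comparison with the integral over disjoint balls centered at the points of $\Lambda$.

\begin{lemma}\label{major}
There is a $\beta>0$, depending only on $d$, such that $|h_Z-1|\leq\beta\sigma$ and $\beta+\sigma$ is a support function.
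\end{lemma}

\begin{proof}
Fix $u$, and let $x^\perp$ denote the projection of $x$ onto $u^\perp$. Put $f(x)=\rho(x)|\langle x,u\rangle|$. Any derivative of $f$ along $u^\perp$, of any order, has the form $\tilde\rho(x)|\langle x,u\rangle|$ with $\tilde\rho\in C_c^\infty$. The Laplacian of such a function is a finite signed measure. Hence the Fourier transform satisfies
\begin{equation*}
|\hat f(x)|\lesssim|x|^{-2}(1+|x^\perp|^2)^{-2d},
\end{equation*}
uniformly in $u$ since $\rho$ is radial. Moreover, $f$ is continuous with compact support, $\hat f(0)=1$, and $h_Z(u)=N^{-d}\sum_vf(v/N)$. Poisson summation gives
\begin{equation}\label{poisson}
|h_Z(u)-1|\leq\sum_{m\neq0}|\hat f(Nm)|\lesssim\sum_{m\neq0}\sigma_m(u)(1+N^2|m^\perp|^2)^{-d},
\end{equation}
provided that the last series converges, as we now show.

Write $\sigma(u)=(NH)^{-2}$ with $H\geq1$. Let $\Lambda$ be the image of $\Z^d$ under the linear map
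\begin{equation*}
m\mapsto(t,y)=(\langle m,u\rangle/H,\,Nm^\perp).
\end{equation*}
For $m\neq0$, the inequality $\sigma_m(u)\leq\sigma(u)$ yields
\begin{equation*}
H^2\leq|m|^2(1+|y|^2)^d\leq H^2(t^2+|y|^2)(1+|y|^2)^d.
\end{equation*}
Thus $t^2+|y|^2\geq2^{-d}$, and \eqref{sep} applies to the lattice $\Lambda$. Since $|m|\geq H|t|$, we also have $t^2\sigma_m(u)\leq\sigma(u)$, and hence $\sigma_m(u)\leq2\sigma(u)(1+t^2)^{-1}$. So the last series in \eqref{poisson} is $\lesssim\sigma(u)$.

For the second claim, put $z(u)=\langle u,m\rangle/|m|$, $\lambda=N^2|m|^2$, and $\phi(t)=(1+t)^{-d}$. Then $\sigma_m=\lambda^{-1}\phi(\lambda(1-z^2))$. From $\nabla^2z=-zI$ we get
\begin{equation*}
\nabla^2(1-z^2)=2z^2I-2\nabla z\otimes\nabla z\leq2I.
\end{equation*}
As $\phi''\geq0$ and $-d\leq\phi'\leq0$, the chain rule gives $\nabla^2\sigma_m\geq-2dI$. For $\beta\geq2d$, each $\beta+\sigma_m$ is therefore a support function, and so is their supremum.\qed
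\end{proof}

The next lemma is a relative form of Firey's bound \cite{firey} for the area measure of a spherical cap. The proof adapts the usual monotonicity argument for minimal submanifolds.

\begin{lemma}\label{mono}
For $K\in\K$, $m\in\Z^d\setminus\{0\}$, and $0<t\leq\frac12$,
\begin{equation*}
\mu_K(\delta_m\leq t)\leq2(2t)^{j-1}\mu_K(\delta_m\leq1).
\end{equation*}
\end{lemma}

\begin{proof}
Let $W$ be as in \eqref{mu}, and let $T=\sum_{i=0}^k(-1)^is_{k-i}(W)W^i$ be its $k$th Newton tensor. The eigenvalues of $T$ are obtained by applying $s_k$ to the eigenvalues of $W$ with one of them omitted. Therefore
\begin{equation*}
0\leq T\leq s_k(W)I,\qquad\tr T=(d-1-k)s_k(W)=(j-1)s_k(W).
\end{equation*}
Since $W$ is a Codazzi tensor, that is, $\nabla W$ is totally symmetric, $T$ is divergence free, see \cite{reilly}.

Let $z(u)=\langle u,m\rangle/|m|$, so that $|\nabla z|^2=1-z^2=\delta_m^2/|m|^2$ and $\nabla^2z=-zI$. Let $g$ be smooth and non-decreasing on $[-1,1]$. The divergence of $g(z)T\nabla z$ is $g'(z)\langle T\nabla z,\nabla z\rangle-zg(z)\tr T$. It has integral zero over the sphere, so
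\begin{equation}\label{div}
(j-1)\int zg(z)\,d\mu_K\leq\int(1-z^2)g'(z)\,d\mu_K.
\end{equation}

Choose a smooth non-increasing $\phi$ with $\phi=1$ on $[0,\frac14]$ and $\phi=0$ on $[\frac12,\infty)$. For $\lambda\geq1$, set
\begin{equation*}
g(z)=\sgn(z)\phi(\lambda(1-z^2)),\qquad J(\lambda)=\int|z|\phi(\lambda(1-z^2))\,d\mu_K.
\end{equation*}
The function $g$ vanishes near $0$, so it is smooth, and
\begin{equation*}
g'(z)=-2\lambda|z|\phi'(\lambda(1-z^2))\geq0.
\end{equation*}
Now \eqref{div} reads $(j-1)J(\lambda)\leq-2\lambda J'(\lambda)$. Hence $\lambda^{(j-1)/2}J(\lambda)$ is non-increasing on $[1,\infty)$. Since $|z|\geq\frac12$ when $\delta_m\leq t$, we conclude that
\begin{equation*}
\tfrac12\mu_K(\delta_m\leq t)\leq J\Big(\frac{|m|^2}{4t^2}\Big)\leq(2t)^{j-1}J(|m|^2)\leq(2t)^{j-1}\mu_K(\delta_m\leq1).
\end{equation*}\qed
\end{proof}

\begin{lemma}\label{integral}
For $K\in\K$ we have $\int\sigma\,d\mu_K\lesssim N^{-j-1}\mu_K(S^{d-1})$.
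\end{lemma}

\begin{proof}
Divide the set $\{\delta_m\leq\frac12\}$ into the part where $N\delta_m\leq1$ and the parts where $2^{l-1}<N\delta_m\leq2^l$, $l\geq1$. By Lemma \ref{mono},
\begin{align*}
\int_{\{\delta_m\leq1/2\}}(1+N^2\delta_m^2)^{-d}d\mu_K&\lesssim\sum_{l\geq0}4^{-dl}(2^l/N)^{j-1}\mu_K(\delta_m\leq1)\\
&\lesssim N^{1-j}\int(1+\delta_m^2)^{-d}d\mu_K.
\end{align*}
Where $\delta_m>\frac12$, we have $(1+N^2\delta_m^2)^{-d}\leq5^dN^{-2d}(1+\delta_m^2)^{-d}$. Thus
\begin{equation*}
\int\sigma\,d\mu_K\leq\sum_{m\neq0}\int\sigma_m\,d\mu_K\lesssim N^{-j-1}\int\sum_{m\neq0}|m|^{-2}(1+\delta_m^2)^{-d}\,d\mu_K.
\end{equation*}
Because $|m|^{-2}\leq2(1+\langle m,u\rangle^2)^{-1}$, the inner sum is bounded uniformly in $u$ by \eqref{sep}, applied to $\Z^d\subseteq\R u\times u^\perp$.\qed
\end{proof}

\begin{proof}[Theorem \ref{zonothm}]
Put $e=h_Z-1$ and
\begin{equation*}
I_i=V(\sigma,K[k],Z[i],B^d[j-1-i]),\qquad0\leq i\leq j-1.
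\end{equation*}
Replacing the copies of $B^d$ by $Z$ one at a time and using $|e|\leq\beta\sigma$ gives
\begin{equation*}
|V(K[k],Z[j])-V(K[k],B^d[j])|\leq\beta(I_0+\dots+I_{j-1}).
\end{equation*}
By \eqref{mu} and Lemma \ref{integral}, $I_0\lesssim N^{-j-1}V(K[k],B^d[j])$. It remains to show that $I_i\lesssim I_{i-1}$ for $1\leq i\leq j-1$. We do this by exchanging the roles of $e$ and $\sigma$, in the manner of the Chern--Levine--Nirenberg inequalities.

Consider the symmetric bilinear form
\begin{equation*}
q(f,g)=V(f,g,K[k],Z[i-1],B^d[j-1-i]).
\end{equation*}
Then $I_{i-1}=q(\sigma,1)$, $I_i=q(\sigma,1+e)$, and $q(1,1)>0$. Apply \eqref{AF} to the support functions $\beta+\sigma$ and $1$. The terms containing $\beta$ cancel, and we are left with $q(\sigma,\sigma)q(1,1)\leq q(\sigma,1)^2$. As $0\leq\sigma\leq1$, this implies $q(\sigma,\sigma)\leq q(\sigma,1)$. Both $q(\cdot,\beta+\sigma)$ and $q(\cdot,1)$ are monotone, so
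\begin{align*}
I_i&=q(\sigma,1)+q(e,\beta+\sigma)-\beta q(e,1)\\
&\leq q(\sigma,1)+\beta q(\sigma,\beta+\sigma)+\beta^2q(\sigma,1)\leq(1+\beta+2\beta^2)I_{i-1}.
\end{align*}\qed
\end{proof}

\section{Exact estimators for the Euler characteristic in all dimensions}\label{euler}
In this section $j\geq1$ is arbitrary, and all sets and counts are taken in $\R^j$. Niyogi, Smale, and Weinberger \cite{NSW} recover the homotopy type of a manifold from a union of balls centered at sample points. Their method also works for $r$-regular sets, and on a lattice it leads to a local estimator. We include the short proof.

Let $\A_j$ be the family of non-empty finite sets $A\subseteq\Z^j$ such that
\begin{equation*}
\bigcap_{p\in A}(p+B(2\sqrt j))\neq\emptyset
\end{equation*}
and every coordinate has minimum $0$ on $A$. Each $A\in\A_j$ has diameter at most $4\sqrt j$. By \eqref{Mform},
\begin{equation*}
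\hat\chi_j=\sum_{A\in\A_j}(-1)^{|A|-1}M_A
\end{equation*}
is a local estimator with window size $\lfloor4\sqrt j\rfloor+1$.

\begin{theorem}\label{chi}
If $Y\subseteq\R^j$ is compact and $r$-regular and $8a\sqrt j\leq r$, then $\hat\chi_j(Y)=\chi(Y)$ for every translation of the lattice.
\end{theorem}

\begin{proof}
Put $\delta=a\sqrt j$, $P=Y\cap a\La_c$, and $U=P\oplus B(2\delta)$. Every point of $Y$ lies in a ball of radius $r$ contained in $Y$: if the ball centered at the point is not contained in $Y$, take the inner ball at a nearest boundary point. Hence the point also lies in a ball of radius $\delta/2$ contained in $Y$, and such a ball meets the lattice. This shows that $Y\oplus B(\delta)\subseteq U$.

Let $y\in U\setminus Y$. As $2\delta<r$, it has a unique nearest point $x\in Y$, and $y=x+t\nu$, where $0<t\leq2\delta$ and $\nu$ is the outer normal at $x$. Choose $p\in P$ with $|y-p|\leq2\delta$. Then $|p-x|\leq4\delta$, and the outer ball at $x$ shows that $|p-x-r\nu|\geq r$. Therefore
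\begin{equation*}
\langle p-x,\nu\rangle\leq\frac{|p-x|^2}{2r}\leq\frac{8\delta^2}r\leq\delta.
\end{equation*}
It follows that $|x+s\nu-p|$ is increasing for $s\geq\delta$, so $x+s\nu\in U$ for $\delta\leq s\leq t$. For $0\leq s\leq\delta$ we have $x+s\nu\in Y\oplus B(\delta)\subseteq U$. Thus $[x,y]\subseteq U$. The nearest point map is continuous on $U$, so $U$ deformation retracts onto $Y$.

By inclusion-exclusion for the Euler characteristic of a finite union of compact convex sets, $\chi(U)$ is the sum of $(-1)^{|Q|-1}$ over all non-empty $Q\subseteq P$ whose balls of radius $2\delta$ have a common point. These sets $Q$ are exactly the sets $z+aA\subseteq Y$ with $z\in a\La_c$ and $A\in\A_j$, and the pair $(z,A)$ is determined by $Q$. Hence $\chi(Y)=\chi(U)=\hat\chi_j(Y)$.\qed
\end{proof}

\section{Estimators with bias of optimal order}\label{upper}
We return to $\R^d$ with $j=d-k$ and apply $\hat\chi_j$ in parallel lattice planes. For a linearly independent tuple $v=(v_1,\dots,v_j)$ in $\Z^d$, let $L_v:\R^j\to\R^d$ be the linear map taking $e_i$ to $v_i$, and put
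\begin{equation*}
\hat G_v=a^k\sum_{A\in\A_j}(-1)^{|A|-1}M_{L_vA}.
\end{equation*}

\begin{lemma}\label{proj}
For $K\in\K$ we have $\lim_{a\to0}E\hat G_v(K)=G_K(v)$.
\end{lemma}

\begin{proof}
Extend $L_v$ to a linear automorphism $L$ of $\R^d$. By \eqref{mean} and \eqref{cov}, replacing $K$ by $L^{-1}K\in\K$ and $v_i$ by $e_i$ divides both sides by $|\det L|$. So we may assume that $v_i=e_i$. Let $\Omega\subseteq\R^k$ be the interior of the projection of $K$ onto the last $k$ coordinates, and let $Y_y=\{x\in\R^j\mid(x,y)\in K\}$. By \eqref{mean} and Fubini's theorem,
\begin{equation*}
E\hat G_v(K)=\int_\Omega E\hat\chi_j(Y_y)\,dy,\qquad G_K(v)=\Ha^k(\Omega).
\end{equation*}

Let $y\in\Omega$, so that $Y_y$ has interior points. For $x\in\partial Y_y$, let $\theta$ be the length of the projection onto $\R^j$ of the unit normal of $K$ at $(x,y)$. Intersecting \eqref{roll} with $\R^j\times\{y\}$ shows that $Y_y$ contains a ball of radius $r_0\theta$ through $x$ and is contained in a ball of radius $R_0\theta$. In particular, $\theta\geq\diam(Y_y)/(2R_0)$. Being convex, $Y_y$ is therefore $r_y$-regular with $r_y=r_0\diam(Y_y)/(2R_0)$.

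Put $C=16\sqrt jR_0/r_0$. If $\diam(Y_y)\geq Ca$, then $E\hat\chi_j(Y_y)=1$ by Theorem \ref{chi}. Otherwise, \eqref{mean} gives
\begin{equation*}
|E\hat\chi_j(Y_y)|\leq|\A_j|a^{-j}\Ha^j(Y_y)\leq|\A_j|C^j.
\end{equation*}
The lemma follows by dominated convergence.\qed
\end{proof}

\begin{theorem}\label{upperthm}
Let $n\geq8j+1$ and $N=\lfloor(n-1)/(4j)\rfloor$. With $\omega_v$ as in \eqref{Zdef}, define
\begin{equation*}
\hat V_k=\frac{2^j}{j!\,\kappa_j}\sum_{v}\omega_{v_1}\dotsm\omega_{v_j}\hat G_v,
\end{equation*}
where $v$ runs over the linearly independent $j$-tuples in $\Z^d$. Then $\hat V_k$ is a local estimator with window size $n$ and homogeneous weights. For all $K\in\K$, its mean converges and
\begin{equation*}
\big|\lim_{a\to0}E\hat V_k(K)-V_k(K)\big|\lesssim n^{-j-1}V_k(K).
\end{equation*}
\end{theorem}

\begin{proof}
Only tuples with all $|v_i|<N$ contribute. For these, $\|L_v\|\leq\sqrt jN$, so $\diam(L_vA)\leq4jN\leq n-1$ for $A\in\A_j$. Thus $L_vA$ has an integer translate in $C_n$, and $\hat V_k$ has the form \eqref{Mform}. By Lemma \ref{proj}, \eqref{G}, and multilinearity,
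\begin{equation*}
\lim_{a\to0}E\hat V_k(K)=\binom dk\kappa_j^{-1}V(K[k],Z[j]).
\end{equation*}
Since $N\geq\max\{2,n/(8j)\}$, the estimate follows from Theorem \ref{zonothm} and \eqref{Vk}.\qed
\end{proof}

\section{Non-existence of unbiased estimators for $V_1,\dots,V_{d-1}$}\label{non}
The results of Section \ref{shear} combine into a statement that does not involve any weights.

\begin{theorem}\label{pair}
There is a $c_1>0$, depending only on $d$, with the following property. For all $n\geq1$ and $r>0$ there are an ellipsoid $X\in\K_r$, a body $Y\in\K_r$, and $a_0>0$ such that
\begin{equation*}
EN_\xi(X)=EN_\xi(Y)\qquad\text{for all }a\leq a_0\text{ and }\emptyset\neq\xi\subseteq C_n,
\end{equation*}
while for all $1\leq k\leq d-1$,
\begin{equation*}
\frac{V_k(Y)-V_k(X)}{V_k(Y)+V_k(X)}\geq c_1n^{-(d-k+1)}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\eps=(4n\sqrt d)^{-1}$. Take $X=\lambda D_\eps B^d$ and $Y=\lambda D_\eps K_1$, with $\lambda$ so large that both are $r$-regular, and let $a_0=\lambda\eps/(8n)$. By Proposition \ref{equal} and \eqref{mean}, $EM_S(X)=EM_S(Y)$ for $a\leq a_0$ and all non-empty $S\subseteq C_n$. The same then holds for the $N_\xi$. Both bodies lie in $B(2\lambda)$, so by Proposition \ref{gap} the quotient is at least $\gamma_k\eps^{d-k+1}/(2V_k(B(2)))$.\qed
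\end{proof}

\begin{proof}[Theorem \ref{main2}]
Let $\hat V_k$ have window size $n$, and take $X,Y$ from Theorem \ref{pair}. For $a\leq a_0$ we have $E\hat V_k(X)=E\hat V_k(Y)$, and hence
\begin{equation*}
V_k(Y)-V_k(X)\leq|E\hat V_k(Y)-V_k(Y)|+|E\hat V_k(X)-V_k(X)|.
\end{equation*}
The upper limit of the right hand side is at most $\Err(\hat V_k)(V_k(Y)+V_k(X))$. This proves the lower bound. The upper bound is Theorem \ref{upperthm} if $n\geq8j+1$. For smaller $n$, use the zero estimator, which has $\Err=1$.\qed
\end{proof}

\begin{proof}[Theorem \ref{main1}]
For $1\leq k\leq d-1$, the lower bound in Theorem \ref{main2} excludes asymptotically unbiased estimators. For $k=d$, the estimator $a^dM_{\{0\}}$ is unbiased by \eqref{mean}. For $k=0$, the estimator $\hat\chi_d$ is exact for small $a$ by Theorem \ref{chi}.\qed
\end{proof}

\begin{remark}
The proof of Proposition \ref{equal} uses only that the window has diameter $O(n)$ and that distinct heights in it are separated by a fixed amount. This holds in any lattice once coordinates are chosen so that $e_d^\perp$ is spanned by lattice vectors. Thus Theorem \ref{pair} and the lower bound hold for every lattice, with $c_1$ depending on the lattice.
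\end{remark}

It remains to prove Theorem \ref{main3}. Write $\hat V_k=a^k\sum_S\alpha_SM_S$ with constants $\alpha_S$, as in \eqref{Mform}. For $u\in S^{d-1}$, let $S_+(u)$ be the set of points of $S$ at which $\langle\cdot,u\rangle$ is maximal. For a non-empty finite $A\subseteq\Z^d$, let $\alpha(u,A)$ be the sum of the $\alpha_S$ over all $S$ such that $S_+(u)$ is a translate of $A$. The theorem is the combination of the following two lemmas.

\begin{lemma}
If $k\geq1$ and all $\alpha(u,A)$ vanish, then $E\hat V_k(X)\to0$ for every ball $X$.
\end{lemma}

\begin{proof}
There is an $R_1$ with the following property: if $|x|>R_1$, then there is a $u\in S^{d-1}$ such that $|x+v|-|x|$ has the same sign as $\langle v,u\rangle$ for all $v\in C_n-C_n$ with $\langle v,u\rangle\neq0$. Indeed, an unbounded sequence of exceptions would have a subsequence with $|x_i|\to\infty$ and $x_i/|x_i|\to u$. Then $|x_i+v|-|x_i|\to\langle v,u\rangle$, which is a contradiction.

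Let $F(R)=\sum_S\alpha_SM_S(B(R))$, computed with lattice distance $1$. For almost all $c$, the points of $\La_c$ have distinct norms. The count $M_S(B(R))$ changes only at the values $R=|x|$ with $x\in\La_c$. Its jump is the number of $s\in S$ for which $x$ is the point of largest norm in $x-s+S$.

If $|x|>R_1$ and $u$ is as above, this is the number of $s\in S_+(u)$ for which $x$ has the largest norm in $x-s+S_+(u)$. That number depends only on the translation class of $S_+(u)$. So the jump of $F$ is a linear combination of the $\alpha(u,A)$, and it vanishes. Hence $\hat V_k(B(R))=a^kF(R/a)=a^kF(R_1)$ almost surely for $a\leq R/R_1$, and $F(R_1)$ is bounded uniformly in $c$.\qed
\end{proof}

\begin{lemma}
If $k\leq d-3$ and some $\alpha(u,A)$ is non-zero, then there is a compact $r$-regular set $X$ with $\limsup_{a\to0}|E\hat V_k(X)|=\infty$.
\end{lemma}

\begin{proof}
Fix such a $u$, and choose $A$ of minimal cardinality with $\alpha(u,A)\neq0$. We may assume that $0\in A$. Then $A\subseteq u^\perp$ and $\diam A\leq n\sqrt d$. Let $X_0\subseteq\{\langle\cdot,u\rangle\leq0\}$ be a convex body whose boundary is smooth and contains $u^\perp\cap B(2)$. For a $C^2$ function $f\geq0$ on $u^\perp$ supported in $B(1)$, put
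\begin{align*}
X_f&=X_0\cup\{y+tu\mid y\in u^\perp\cap B(1),\ 0\leq t\leq f(y)\},\\
\Phi_a(f)&=E\hat V_k(X_f)=a^{-j}\sum_S\alpha_S\Ha^d(X_f\ominus a\check S).
\end{align*}
For fixed $a$, the map $\Phi_a$ is continuous in the supremum norm.

Suppose that $f$ vanishes on an open cube $Q\subseteq u^\perp\cap B(1)$, and let $Q'$ be the concentric cube of half the size. For small $a$, choose $P_a\subseteq Q'$ with mutual distances at least $(2n\sqrt d+1)a$ and with $a^{d-1}|P_a|$ bounded away from zero. Fix a smooth $\phi\geq0$ on $u^\perp$ with support in $B(\frac13)$ and integral $1$, and let
\begin{equation*}
g_a(y)=a^{5/2}\sum_{p\in P_a}\sum_{b\in A}\phi\Big(\frac{y-p}a-b\Big).
\end{equation*}
For small $a$, the summands have disjoint supports contained in $Q$, and $\|g_a\|_{C^2}=O(a^{1/2})$.

The erosions of $X_f$ and $X_{f+g_a}$ differ only within distance $O(a)$ of $Q'$. There they are the subgraphs of the functions $\min_{s\in S}(-a\langle s,u\rangle)$ and
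\begin{equation*}
y\mapsto\min_{s\in S}\big(g_a(y+as^\perp)-a\langle s,u\rangle\big),
\end{equation*}
where $s^\perp$ is the projection of $s$ onto $u^\perp$. As $\sup g_a=o(a)$, the last minimum is attained in $S_+(u)$ for small $a$. The volumes of the two erosions thus differ by
\begin{equation}\label{bump}
\int_{u^\perp}\min_{s\in S_+(u)}g_a(y+as^\perp)\,dy,
\end{equation}
which depends only on the translation class of $S_+(u)$.

Assume that the integrand is positive at $y$. By the spacing of $P_a$, there are a single $p\in P_a$ and points $b_s\in A$ such that $|y+as^\perp-p-ab_s|\leq a/3$ for all $s\in S_+(u)$. For $s_1,s_2\in S_+(u)$, the integer vectors $s_1-s_2=s_1^\perp-s_2^\perp$ and $b_{s_1}-b_{s_2}$ are at most $\frac23$ apart, so they are equal. Hence $S_+(u)$ is a translate of a subset of $A$. Proper subsets have total coefficient zero by the minimality of $A$. For $S_+(u)=A$, we must have $b_s=s$, and \eqref{bump} equals $a^{5/2}a^{d-1}|P_a|$. Since $j\geq3$,
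\begin{equation}\label{blow}
|\Phi_a(f+g_a)-\Phi_a(f)|=|\alpha(u,A)|\,a^{5/2-j}a^{d-1}|P_a|\to\infty\quad\text{as }a\to0.
\end{equation}

Now take disjoint open cubes $Q_1,Q_2,\dots$ in $u^\perp\cap B(1)$, and let $f_0=0$. Given $f_{i-1}$, apply the construction in $Q_i$. By \eqref{blow}, for a sufficiently small $a_i\leq1/i$, one of the two choices $f_i\in\{f_{i-1},f_{i-1}+g_{a_i}\}$ satisfies $|\Phi_{a_i}(f_i)|\geq i+1$. Taking $a_i$ small also ensures that
\begin{equation*}
\|f_i-f_{i-1}\|_{C^2}\leq2^{-i},\qquad|\Phi_{a_l}(f_i)-\Phi_{a_l}(f_{i-1})|\leq2^{-i}\quad\text{for }l<i.
\end{equation*}
The $f_i$ converge in $C^2$ to a function $f$ with $|\Phi_{a_i}(f)|\geq i$ for all $i$. The set $X_f$ has $C^2$ boundary, so some dilate $X$ of it is $r$-regular. Since the weights are homogeneous, $E\hat V_k(X)$ is unbounded as $a\to0$.\qed
\end{proof}

\end{document}
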